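\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill\mbox{\rule{1.2mm}{3mm}}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lap}{\partial_z\partial_{\bar z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The energy density along the $\C^{\ast}$-flow of Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(E,\theta)$ be a polystable Higgs bundle on a compact Riemann surface,
and let $e_t$ be the energy density of the harmonic map attached to
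$(E,t\theta)$. Dai and Li conjectured that $e_t$ is pointwise non-decreasing
in $|t|$. We show that this holds for a semisimple group if and only if its
symmetric space is a product of real hyperbolic spaces. In particular, the
conjecture is true in rank two and false in every higher rank. We also find
the optimal substitute in rank $n$: the density $|t|^{2n-4}e_t$ is
non-decreasing and $|t|^{-2n}e_t$ is non-increasing. This estimate holds for
tame harmonic bundles in any dimension.

\vspace{.1in}
\noindent
Keywords: harmonic bundle, energy density, $\C^{\ast}$-action,
maximum principle\\
MSC: 53C07, 58E20, 14H60
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

The theorems of the paper are collected in this subsection. For general
background on Higgs bundles and harmonic maps, the reader may consult
\cite{H}, \cite{S3} and the survey \cite{L1}. Our conventions are fixed in
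Section \ref{sec:pre}.

\subsubsection{The monotonicity conjecture}

Let $(E,\theta)$ be a polystable Higgs bundle on a compact Riemann surface
$X$. For $t\in\C^{\ast}$, let $h_t$ be a harmonic metric of $(E,t\theta)$,
and put
\[
 e_t:=|t\theta|^2_{h_t}.
\]
Up to a constant factor, this is the energy density of the associated
equivariant harmonic map. It is defined in the same way for $G$-Higgs
bundles.

The total energy $\int_Xe_t$ is non-decreasing in $|t|$, because it is a
moment map for the circle action \cite{H}. Dai and Li \cite{DL} proved that
$e_t$ is non-decreasing at every point of $X$ when $(E,\theta)$ is cyclic,
and they conjectured that this is always so (see also \cite{L1}). Sagman and
To\v{s}i\'c \cite{ST} proved the conjecture for Coxeter cyclic $G$-Higgs
bundles. In both works, Hitchin's equation reduces to a Toda system. We
determine the groups for which the conjecture holds in general.

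\begin{thm}[Theorem \ref{thm:class}]\label{thm:A}
For a connected semisimple linear real Lie group $G$, the following two
conditions are equivalent.
\begin{itemize}
\item For every polystable $G$-Higgs bundle on every compact Riemann surface,
we have $e_s\leq e_t$ at all points whenever $|s|\leq|t|$.
\item Every non-compact simple factor of the Lie algebra of $G$ is isomorphic
to $\mathfrak{so}(m,1)$ for some $m\geq 2$.
\end{itemize}
\end{thm}

Thus the conjecture holds for $SL_2(\C)$ and $SO_0(m,1)$. It fails for every
simple group of real rank at least two, and also for the isometry groups of
the complex, quaternionic and octonionic hyperbolic planes. For vector
bundles, the failure is stable under deformation.

\begin{cor}[Corollary \ref{cor:open}]
Let $X$ be any compact Riemann surface of genus at least two, and let
$n\geq3$. The conjecture fails on a non-empty open subset of the moduli space
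of stable Higgs bundles of rank $n$ and degree $0$. In particular, it fails
for some Higgs bundles with smooth spectral curve.
\end{cor}

\subsubsection{The optimal estimate in rank $n$}

Let $X$ now be a smooth projective variety of any dimension, with an ample
line bundle $L$ and a simple normal crossing divisor $D$, possibly empty. In
this setting we regard $e_t$ as the function $v\mapsto|t\theta(v)|^2_{h_t}$
on the holomorphic tangent bundle of $X-D$.

\begin{thm}[Theorem \ref{thm:bound}, Proposition \ref{prop:ex}]\label{thm:B}
Let $(E_{\ast},\theta)$ be a $\mu_L$-polystable regular filtered Higgs bundle
of rank $n\geq2$ on $(X,D)$ with trivial characteristic numbers. For
$0<|s|\leq|t|$, we have
\begin{equation}\label{eq:main}
 \bigl|t/s\bigr|^{4-2n}\,e_s\;\leq\;e_t\;\leq\;\bigl|t/s\bigr|^{2n}\,e_s.
\end{equation}
If $n\geq3$, neither exponent can be improved, on any compact Riemann surface
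of genus at least two.
\end{thm}

\begin{rem}
Our counterexamples do not lie in the Hitchin section. We do not decide
whether monotonicity holds for all Higgs bundles in that section.
\end{rem}

\subsection{Methods and difficulty}

\subsubsection{Invariant convex sets}

The metrics $h_s$ and $h_t$ cannot in general be diagonalized in a common
holomorphic frame, so there is no Toda system to work with. We use instead the
vector $\lambda\in\R^n$ of logarithms of the eigenvalues of $h_t$ with respect
to $h_s$. For a suitable convex set $P\subset\R^n$, the function
$\dist(\lambda,P)$ turns out to be subharmonic. A permutohedron gives
(\ref{eq:main}), and a cube gives monotonicity for $SO_0(m,1)$.

The use of invariant convex sets for elliptic systems is classical \cite{W}.
Comparing two metrics through a subharmonic function is standard \cite{S1},
and comparing their determinants on subbundles appears in \cite{L2}. In higher
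dimensions we reduce to curves, as is done in \cite{M3}.

\subsubsection{Counterexamples}

We look for a point $p$ such that $\theta(p)\neq0$ and $e_t(p)\to0$ as
$t\to\infty$. For $SL_3(\R)$ and $Sp_4(\R)$, we take a Hodge bundle whose
Higgs field vanishes at $p$, and add a term which lowers the Hodge degree by
more than one. The flow scales this term away.

For $SU(2,1)$ this construction is not available, because the Higgs field of
such a group cannot contain the required term. We use a Higgs field which is
not nilpotent and whose eigenvalues vanish to high order at two points. The
curvature of a certain quotient line bundle has fixed total mass. An estimate
at one of the two points then forces the energy density to decay at the other.

\section{Preliminary}\label{sec:pre}

\subsection{Harmonic metrics}

Let $(E,\theta)$ be a Higgs bundle of rank $n$ on a Riemann surface. We call a
hermitian metric $h$ harmonic if
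\begin{equation}\label{eq:hitchin}
 R(h)+[\theta,\theta^{\dagger}_h]=\gamma\cdot\id_E .
\end{equation}
Here $R(h)$ is the curvature of the Chern connection, and $\gamma$ is a fixed
$(1,1)$-form. We take $\gamma=0$ except in Section \ref{sec:su}. Note that
$t\theta$ and $|t|\theta$ have the same harmonic metrics. In higher
dimensions, a pluri-harmonic metric restricts to a harmonic metric on every
holomorphic disc. Endomorphisms carry the norm $|f|_h^2=\tr(ff^{\dagger}_h)$.

In a local coordinate $z$, we write $\theta=f\,dz$ and
$\gamma=\kappa\,dz\wedge d\bar z$. For a basis $(v_i)$ of a fiber, the entries
of $f$ are defined by $fv_j=\sum_if_{ij}v_i$.

\begin{lem}\label{lem:sub}
Let $h$ be harmonic. Let $W\subset E$ be a holomorphic subbundle of rank $k$
with second fundamental form $\beta\,dz$, and let $w$ be a holomorphic frame
of $\det W$. Take an orthonormal basis of the fiber at a point $x$ whose first
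$k$ vectors span $W_x$. Then, at $x$,
\[
 \lap\log|w|_h^2
 =\sum_{i\leq k<j}\bigl(|f_{ij}|^2-|f_{ji}|^2\bigr)+|\beta|_h^2-k\kappa .
\]
\end{lem}
\pf
Write $R(h)=\mathcal R\,dz\wedge d\bar z$, and let $\pi_W$ be the orthogonal
projection onto $W$. By the Gauss equation, the left hand side equals
$-\tr(\pi_W\mathcal R)+|\beta|^2_h$. By (\ref{eq:hitchin}), we have
$-\mathcal R=[f,f^{\dagger}]-\kappa$. Finally, $\tr(\pi_W[f,f^{\dagger}])$ is
the displayed sum.
\qed

\subsection{Review of some known results}

\begin{prop}[\cite{H}, \cite{S1}]\label{prop:HS}
Let $(E,\theta)$ be a stable Higgs bundle of rank $n$ on a compact Riemann
surface. Each metric on $\det E$ with curvature $n\gamma$ is the determinant
of a unique harmonic metric.
\end{prop}

Let $X$, $L$ and $D$ be as in Theorem \ref{thm:B}. We say that a smooth curve
$C\subset X$ is transversal if it meets $D$ transversally, and only at smooth
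points of $D$.

\begin{prop}[\cite{S2}, \cite{M1}, \cite{M2}; see also
{\cite[Theorem 1.1]{M3}}]\label{prop:tame}
Let $(E_{\ast},\theta)$ be as in Theorem {\rm\ref{thm:B}}. For each
$t\in\C^{\ast}$, the Higgs bundle $(E,t\theta)$ on $X-D$ has a tame
pluri-harmonic metric $h_t$ adapted to $E_{\ast}$. Let $C$ be a transversal
curve, and let $z$ be a coordinate of $C$ centered at a point of $C\cap D$.
For given $s$ and $t$, there exists $N>0$ such that, near this point of $C$,
\[
 (-\log|z|)^{-N}h_s\leq h_t\leq(-\log|z|)^{N}h_s .
\]
\end{prop}

The last assertion is the norm estimate for tame harmonic bundles. It applies
because the restrictions of both metrics to $C$ are adapted to the same
filtered bundle.

\begin{prop}[{\cite[Lemma 2.7]{S3}, \cite[Proposition 2.1]{M4}}]
\label{prop:main-est}
Let $(E,f\,dz,h)$ be a harmonic bundle of rank $n$ on $\{|z|<2\}$. If the
eigenvalues of $f$ are bounded by $M$, then $|f|_h\leq C(n,M)$ on
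$\{|z|\leq1\}$.
\end{prop}

The form $\gamma$ is irrelevant here. On a disc it can be removed by a
conformal change of $h$, which does not change $|f|_h$.

\begin{lem}\label{lem:cont}
Let $(E,\bar\partial_E,\theta)$ be a stable Higgs bundle of degree $0$ on a
compact Riemann surface. Any Higgs structure sufficiently close to
$(\bar\partial_E,\theta)$ in the $C^{\infty}$-topology has a harmonic metric
for which the induced metric on $\End(E)$ depends continuously, in the
$C^0$-topology, on the Higgs structure.
\end{lem}
\pf
This is standard. Let $h$ be harmonic for $(\bar\partial_E,\theta)$. Consider
the trace free part of (\ref{eq:hitchin}) for the metrics $he^{u}$, where $u$
is trace free and self-adjoint. Its linearization at $u=0$ is a self-adjoint
elliptic operator, whose quadratic form is a non-zero multiple of
$\|\bar\partial_Eu\|^2+\|[\theta,u]\|^2$. It is invertible by stability, so
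the implicit function theorem applies in H\"older spaces. The trace part of
the equation is then solved by a conformal change.
\qed

\subsection{$G$-Higgs bundles}\label{sub:G}

Let $G$ be a connected semisimple linear real Lie group, with maximal compact
subgroup $K$ and Cartan decomposition
$\mathfrak g=\mathfrak k\oplus\mathfrak p$. A $G$-Higgs bundle is a
holomorphic principal $K_{\C}$-bundle $Q$ with a holomorphic $1$-form $\theta$
taking values in $Q(\mathfrak p_{\C})$. It is polystable if and only if $Q$
has a reduction to $K$ solving Hitchin's equation \cite{GGM}. We define $e_t$
by means of the Killing form. A homomorphism of groups which respects the
Cartan decompositions sends solutions to solutions, compatibly with the
scaling of $\theta$.

We use the following descriptions in terms of vector bundles. In all of them,
the determinant is trivialized and $\tr\theta=0$.
\begin{itemize}
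\item For $SL_n(\R)$, the bundle $E$ has a non-degenerate symmetric form, and
$\theta$ is symmetric.
\item For $Sp_4(\R)$, we have $E=V\oplus V^{\vee}$ with $V$ of rank two, and
$\theta$ is off-diagonal with symmetric blocks.
\item For $SU(2,1)$, we have $E=V\oplus\mathcal L$ with $V$ of rank two and
$\mathcal L$ of rank one, and $\theta$ is off-diagonal.
\item For $SO_0(m,1)$, we have $E=V\oplus\OO$ with $V$ orthogonal of rank $m$,
and $\theta$ is off-diagonal and skew-symmetric. A reduction to $K$ makes the
two summands orthogonal and induces the standard metric on $\OO$.
\end{itemize}
If $(E,\theta)$ is stable as a Higgs vector bundle, then the uniqueness in
Proposition \ref{prop:HS} shows that its normalized harmonic metric is
compatible with the additional structure.

\section{Comparison of harmonic metrics along the flow}\label{sec:comp}

\subsection{Setting}

Let $(E_{\ast},\theta)$ be as in Theorem \ref{thm:B}. This includes polystable
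Higgs bundles of degree $0$ on compact Riemann surfaces. Fix $\tau\geq1$, and
put $\rho:=\log\tau$. Let $h$ and $h'$ be adapted pluri-harmonic metrics of
$(E,\theta)$ and $(E,\tau\theta)$, respectively.

At a point $x\in X-D$, we call a basis $(v_i)$ of $E_x$ an \emph{eigenbasis}
if it is $h$-orthonormal and $h'$-orthogonal, with
\[
 |v_i|^2_{h'}=e^{\lambda_i},\qquad\lambda_1\geq\cdots\geq\lambda_n .
\]
The vector $\lambda=(\lambda_1,\ldots,\lambda_n)$ is a continuous function of
$x$. The entries of $f\in\End(E_x)$ in the $h'$-orthonormal basis
$(e^{-\lambda_i/2}v_i)$ are $e^{(\lambda_i-\lambda_j)/2}f_{ij}$. Hence
\begin{equation}\label{eq:norms}
 |f|_h^2=\sum_{i,j}|f_{ij}|^2,\qquad
 |\tau f|_{h'}^2=\tau^2\sum_{i,j}e^{\lambda_i-\lambda_j}|f_{ij}|^2 .
\end{equation}

Let $P\subset\R^n$ be a non-empty compact convex set which is invariant under
permutations of the coordinates. Let $\pi:\R^n\to P$ be the nearest point
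projection. We put
\[
 c:=\lambda-\pi(\lambda),\qquad u:=|c|=\dist(\lambda,P).
\]
The map $\lambda\mapsto c$ commutes with permutations. It is also monotone,
being the gradient of the convex function $\frac12\dist(\cdot,P)^2$. Comparing
$\lambda$ with its image under a transposition, we find
\begin{equation}\label{eq:order}
 c_i>c_j\;\Longrightarrow\;\lambda_i>\lambda_j .
\end{equation}
In particular, $c_1\geq\cdots\geq c_n$.

\subsection{A support function}

Take a holomorphic disc through $x$ with coordinate $z$, and write
$\theta=f\,dz$ on it. Fix any eigenbasis at $x$, and put
\[
 m_{ij}:=\bigl(\tau^2e^{\lambda_i-\lambda_j}-1\bigr)|f_{ij}|^2 ,
\]
evaluated at $x$.

\begin{lem}\label{lem:support}
Assume $u(x)>0$. On a neighbourhood of $x$ in the disc, there exists a smooth
function $\psi\leq u$ such that $\psi(x)=u(x)$ and
\[
 u(x)\cdot(\lap\psi)(x)\geq\sum_{i,j}(c_i-c_j)\,m_{ij}.
\]
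\end{lem}
\pf
Extend the eigenbasis to a holomorphic frame $(v_i)$ on the disc whose
covariant derivative with respect to $h$ vanishes at $x$. For
$1\leq k\leq n$, put
\[
 \sigma_k:=\lambda_1+\cdots+\lambda_k,\qquad
 \phi_k:=\log\frac{|v_1\wedge\cdots\wedge v_k|^2_{h'}}
 {|v_1\wedge\cdots\wedge v_k|^2_{h}} .
\]
Then $\phi_k$ is smooth, and $\phi_k\leq\sigma_k$ with equality at $x$. For
$k=n$, equality holds everywhere.

The second fundamental form of $\langle v_1,\ldots,v_k\rangle$ with respect to
$h$ vanishes at $x$. We apply Lemma \ref{lem:sub} to $(\theta,h)$ and to
$(\tau\theta,h')$, and subtract. This gives
\begin{equation}\label{eq:phik}
 (\lap\phi_k)(x)\geq\sum_{i\leq k<j}(m_{ij}-m_{ji})\quad(k<n),
 \qquad\lap\phi_n=0 .
\end{equation}

From now on, $c$ denotes its value at $x$, and $c_{n+1}:=0$. The gradient of
the convex function $\dist(\cdot,P)$ at $\lambda(x)$ is $c/u(x)$. Therefore
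\[
 u\geq u(x)+\frac1{u(x)}\sum_{i}c_i\bigl(\lambda_i-\lambda_i(x)\bigr)
 =u(x)+\frac1{u(x)}\sum_{k=1}^n(c_k-c_{k+1})\bigl(\sigma_k-\sigma_k(x)\bigr).
\]
Define $\psi$ by replacing the function $\sigma_k$ with $\phi_k$ in the last
expression. Since $c_k\geq c_{k+1}$ for $k<n$, and $\phi_n=\sigma_n$, we have
$\psi\leq u$, with equality at $x$. By (\ref{eq:phik}),
\[
 u(x)\cdot(\lap\psi)(x)
 \geq\sum_{i<j}(c_i-c_j)(m_{ij}-m_{ji})
 =\sum_{i,j}(c_i-c_j)\,m_{ij}.
\]
\qed

\subsection{The maximum principle}

\begin{prop}\label{prop:max}
Suppose that an eigenbasis is chosen at each point $x\in X-D$, such that the
following holds for every $v\in T_xX$ and $f=\theta(v)$:
\begin{equation}\label{eq:hyp}
 f_{ij}\neq0\ \text{ and }\ c_i\neq c_j
 \quad\Longrightarrow\quad|\lambda_i-\lambda_j|>2\rho .
\end{equation}
Then $f_{ij}=0$ whenever $c_i\neq c_j$.
\end{prop}
\pf
We first claim that
\begin{equation}\label{eq:pos}
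 f_{ij}\neq0\ \text{ and }\ c_i\neq c_j
 \quad\Longrightarrow\quad(c_i-c_j)\,m_{ij}>0 .
\end{equation}
If $c_i>c_j$, then $\lambda_i>\lambda_j$ by (\ref{eq:order}), and so
$m_{ij}>0$. If $c_i<c_j$, then $\lambda_i-\lambda_j<-2\rho$ by
(\ref{eq:order}) and (\ref{eq:hyp}), and so $m_{ij}<0$. This proves the claim.
All other terms $(c_i-c_j)m_{ij}$ are zero.

Hence, on any holomorphic disc, $u$ is touched from below at each point by a
smooth function whose Laplacian is non-negative at that point. Indeed, we use
Lemma \ref{lem:support} where $u>0$, and the zero function where $u=0$. Since
$u$ is continuous, it is subharmonic on every disc.

Let $C$ be a connected transversal curve. By Proposition \ref{prop:tame}, we
have $u=O\bigl(\log(-\log|z|)\bigr)$ near each point of $C\cap D$. A
subharmonic function with this growth is bounded above and extends
subharmonically across the puncture. As $C$ is compact, $u$ is constant on
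$C-D$. By Bertini's theorem, any two points of $X-D$ lie on such a curve. Thus
$u$ is constant.

If $u=0$, then $c=0$ and there is nothing to prove. Otherwise, take a disc
through $x$ tangent to $v$. The function $\psi$ of Lemma \ref{lem:support} has
a local maximum at $x$, so $\sum_{i,j}(c_i-c_j)m_{ij}\leq0$. The assertion now
follows from (\ref{eq:pos}).
\qed

\subsection{Consequences for the energy density}

\begin{thm}\label{thm:bound}
For every tangent vector $v$ of $X-D$, we have
\[
 \tau^{4-2n}\,|\theta(v)|^2_h\leq|\tau\theta(v)|^2_{h'}
 \leq\tau^{2n}\,|\theta(v)|_h^2 .
\]
\end{thm}
\pf
Let $P$ be the convex hull of all permutations of
\[
 \rho\cdot(n-1,\;n-3,\;\ldots,\;1-n).
\]
Take arbitrary eigenbases, and write $y:=\pi(\lambda)$. The point $y$
maximizes $\langle c,\cdot\rangle$ on $P$. Hence it is a convex combination of
vertices which maximize this function.

Suppose $c_i>c_j$. At such a vertex, the $i$-th coordinate exceeds the $j$-th
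by at least $2\rho$, since otherwise exchanging them would increase
$\langle c,\cdot\rangle$. So $y_i-y_j\geq2\rho$, and
\[
 \lambda_i-\lambda_j=(y_i-y_j)+(c_i-c_j)>2\rho .
\]
Thus (\ref{eq:hyp}) holds.

By Proposition \ref{prop:max}, $f_{ij}\neq0$ implies $c_i=c_j$. In that case,
\[
 |\lambda_i-\lambda_j|=|y_i-y_j|\leq2(n-1)\rho .
\]
Substituting this into (\ref{eq:norms}) gives the theorem.
\qed

Taking $\tau=1$, we see that $e_t$ does not depend on the choice of $h_t$. The
same follows for $G$-Higgs bundles, by using the adjoint representation.
Replacing $\theta$ with $s\theta$ and taking $\tau=|t/s|$, we obtain
(\ref{eq:main}). For $n=2$, its first inequality is the conjectured
monotonicity.

\begin{prop}\label{prop:hyp}
Suppose that $E=V\oplus\mathcal L$, where $\mathcal L$ has rank one, and that
$\theta$ is off-diagonal. Suppose also that the decomposition is orthogonal
for both $h$ and $h'$, and that $h=h'$ on $\mathcal L$. Then
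$|\theta(v)|_h^2\leq|\tau\theta(v)|^2_{h'}$ for every tangent vector $v$.
\end{prop}
\pf
Let $P:=[-2\rho,2\rho]^n$. Then $c_i\neq0$ if and only if
$|\lambda_i|>2\rho$. At each point, choose an eigenbasis with one vector
$v_{i_0}$ in $\mathcal L$ and the others in $V$. We have
$\lambda_{i_0}=c_{i_0}=0$.

If $f_{ij}\neq0$, then exactly one of $i,j$ equals $i_0$. Let $l$ be the other
index. Then $|\lambda_i-\lambda_j|=|\lambda_l|$, and $c_i\neq c_j$ is
equivalent to $|\lambda_l|>2\rho$. So (\ref{eq:hyp}) holds, and Proposition
\ref{prop:max} shows that $|\lambda_i-\lambda_j|\leq2\rho$ whenever
$f_{ij}\neq0$. We conclude by (\ref{eq:norms}).
\qed

\section{Examples near a Hodge bundle}\label{sec:hodge}

\subsection{Statement}

Let $X$ be a compact Riemann surface of genus $g\geq2$, and let $n\geq3$. We
fix a conformal metric on $X$, so that $e_t$ becomes a function.

\begin{prop}\label{prop:ex}
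There exist stable Higgs bundles $(E,\theta^{-})$ and $(E,\theta^{+})$ of rank
$n$ with trivial determinant, a point $p\in X$ and constants $C_{\pm}>0$, such
that the corresponding energy densities satisfy
\[
 \lim_{t\to\infty}|t|^{2n-4}\,e^{-}_t(p)=C_-,\qquad
 \lim_{t\to0}|t|^{-2n}\,e^{+}_t(p)=C_+ .
\]
Moreover, $(E,\theta^-)$ is an $SL_n(\R)$-Higgs bundle. For $n=4$, it is also
an $Sp_4(\R)$-Higgs bundle.
\end{prop}

In particular, $e_t^-(p)$ is positive and tends to $0$ as $t\to\infty$. The
proposition also shows that the exponents in (\ref{eq:main}) are optimal.

\subsection{Construction and proof}

Choose a point $p$ and a holomorphic $1$-form $\omega$ with a zero of order
exactly two at $p$. If $g=2$, a Weierstrass point will do. If $g\geq3$, any
point which is not a Weierstrass point will do. By the Riemann--Roch theorem,
there is a meromorphic $1$-form $\eta$ with a double pole at $p$ and no other
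poles. We put
\[
 E:=L_1\oplus\cdots\oplus L_n,\qquad
 L_1:=\OO(p),\quad L_2=\cdots=L_{n-1}:=\OO,\quad L_n:=\OO(-p).
\]
Let $E_{ij}$ denote the matrix units. For $\epsilon,\delta\in\C$, define
\[
 \theta_{\epsilon,\delta}:=
 \omega\sum_{i=1}^{n-1}E_{i+1,i}+\epsilon\,\omega E_{n,1}
 +\delta\,\eta E_{1,n}.
\]
The subdiagonal entries are sections of $\Omega^1$ or $\Omega^1(-p)$, and all
of them vanish at $p$. The entries $\omega E_{n,1}$ and $\eta E_{1,n}$ are
holomorphic sections of $\Omega^1(-2p)$ and $\Omega^1(2p)$, respectively, and
neither vanishes at $p$. Thus
\begin{equation}\label{eq:atp}
 \theta_{0,0}(p)=0,\qquad(\omega E_{n,1})(p)\neq0,\qquad
 (\eta E_{1,n})(p)\neq0 .
\end{equation}

At the generic point of $X$, the field $\theta_{\epsilon,0}$ is a regular
nilpotent endomorphism. Its proper non-zero invariant subbundles are therefore
the $L_j\oplus\cdots\oplus L_n$ with $2\leq j\leq n$. They have degree $-1$,
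so $(E,\theta_{\epsilon,0})$ is stable for every $\epsilon$.

Conjugation by $\diag(t^{-1},\ldots,t^{-n})$ gives an isomorphism
\begin{equation}\label{eq:scale}
 (E,\,t\,\theta_{\epsilon,\delta})\simeq
 (E,\,\theta_{t^{2-n}\epsilon,\;t^n\delta}).
\end{equation}
Since stability is an open condition, $(E,\theta_{0,\delta})$ is stable for
small $\delta$. By (\ref{eq:scale}), it is stable for all $\delta$.

Put $\theta^-:=\theta_{1,0}$ and $\theta^+:=\theta_{0,1}$. Let
$h_{\epsilon,\delta}$ be a harmonic metric for $\theta_{\epsilon,\delta}$. By
(\ref{eq:atp}) and (\ref{eq:scale}), we have
\[
 e_t^-(p)=|t|^{4-2n}\,\bigl|\omega E_{n,1}\bigr|^2_{h_{t^{2-n},0}}(p),\qquad
 e_t^+(p)=|t|^{2n}\,\bigl|\eta E_{1,n}\bigr|^2_{h_{0,t^n}}(p).
\]
By Lemma \ref{lem:cont}, the two norms converge to the corresponding norms for
$h_{0,0}$, as $t\to\infty$ and $t\to0$ respectively. The limits are positive
by (\ref{eq:atp}).

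The pairings $L_i\otimes L_{n+1-i}\to\OO$ define a non-degenerate symmetric
form on $E$, for which $\theta^-$ is symmetric. For $n=4$, put
$V:=L_1\oplus L_3$ and identify $V^{\vee}$ with $L_4\oplus L_2$. Then
$\theta^-$ is off-diagonal, and its blocks are
\[
 \begin{pmatrix}\omega&\omega\\ \omega&0\end{pmatrix}:
 V\to V^{\vee}\otimes\Omega^1,\qquad
 \begin{pmatrix}0&0\\0&\omega\end{pmatrix}:
 V^{\vee}\to V\otimes\Omega^1 .
\]
Both are symmetric. This proves Proposition \ref{prop:ex}.
\qed

\begin{cor}\label{cor:open}
For every $N>0$, there exist $0<s<t$ such that $e_s(p)>N\,e_t(p)$ holds on a
non-empty open subset of the moduli space of stable Higgs bundles of rank $n$
and degree $0$. This subset contains Higgs bundles with smooth spectral curve.
\end{cor}
\pf
Choose $s$ and $t$ so that the inequality holds for $(E,\theta^-)$. By Lemma
\ref{lem:cont}, it also holds nearby. The moduli space is irreducible
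\cite[Theorem 11.1]{S4}. The Higgs bundles with smooth spectral curve form a
non-empty Zariski open subset of it, which is therefore dense.
\qed

\section{An example for $SU(2,1)$}\label{sec:su}

\subsection{Statement}

Let $X$ be a hyperelliptic curve $y^2=F(w)$ of genus $8$, where $F$ is a
square free polynomial of degree $18$ with $F(0)F(1)\neq0$. Choose a point $p$
over $w=0$ and a point $p'$ over $w=1$. The forms
\[
 \omega_0:=\frac{dw}{y},\qquad\omega:=w^7\omega_0,\qquad
 \omega':=(w-1)^7\omega_0
\]
are holomorphic. We put $L_1=L_2:=\OO$, $L_3:=\OO(-p)$, and
\[
 E:=L_1\oplus L_2\oplus L_3,\qquad
 \theta:=\begin{pmatrix}0&0&0\\ \omega_0&0&\omega'\\ 0&\omega&0\end{pmatrix}.
\]
The Higgs field is off-diagonal for the decomposition $E=V\oplus L_2$, where
$V:=L_1\oplus L_3$. At $p$, the entries $\omega$ and $\omega'$, regarded as
sections of $\Omega^1(-p)$ and $\Omega^1(p)$, vanish to orders $6$ and $1$.
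The entry $\omega_0$ does not vanish there.

\begin{lem}
The Higgs bundle $(E,\theta)$ is stable.
\end{lem}
\pf
The characteristic polynomial of $\theta$ is $T(T^2-\omega\omega')$. The
quadratic factor is irreducible, since $\omega\omega'$ has a zero of odd
order. So the only proper non-zero invariant subbundles are
$E':=L_2\oplus L_3$ and $\ker\theta$.

The slope of $E'$ is $-1/2$, and that of $E$ is $-1/3$. The line bundle
$\ker\theta$ lies in $V$, and its projection to $L_1=\OO$ is not identically
zero. This projection vanishes at $p$, because the kernel of $\theta(p)$ on
$V_p$ is the fiber of $L_3$. Hence $\deg\ker\theta\leq-1$.
\qed

Fix a smooth metric on $\det E=L_3$, and denote its curvature by $3\gamma$.
For $t>0$, let $h_t$ be the harmonic metric of $(E,t\theta)$ with this
determinant.

\begin{prop}\label{prop:su}
We have $e_t(p)>0$ for all $t$, and $e_t(p)=O(t^{-4/9})$ as $t\to\infty$.
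\end{prop}

Positivity is clear, since $\theta(p)\neq0$. The upper bound is proved in the
next three subsections. There, $t$ is large, and the symbols $\lesssim$ and
$\asymp$ involve only constants independent of $t$.

\subsection{The metric of the quotient line bundle}

The automorphism $\diag(1,-1,1)$ transforms $\theta$ into $-\theta$. By
uniqueness, it preserves $h_t$. Thus $V$ and $L_2$ are orthogonal.

Let $v_1,v_2$ be the constant sections $1$ of $L_1,L_2$, and let $v_3$ be a
local holomorphic frame of $L_3$, independent of $t$. There is a unique smooth
function $\xi$ such that $\tilde v_1:=v_1+\xi v_3$ is orthogonal to $v_3$. The
section $\tilde v_1$ is globally defined. We put
\[
 H_1:=|\tilde v_1|^2_{h_t},\qquad H_2:=|v_2|^2_{h_t},\qquad
 H_3:=|v_3|^2_{h_t}.
\]
Since $\det h_t$ is fixed, we have $H_1H_2H_3\asymp1$ locally.

Write $\theta=f\,dz$, with $fv_1=av_2$, $fv_2=bv_3$ and $fv_3=b'v_2$. Put
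$\alpha:=a+b'\xi$, so that $f\tilde v_1=\alpha v_2$. Then
\begin{equation}\label{eq:fnorm}
 |f|^2_{h_t}=|\alpha|^2\frac{H_2}{H_1}+|b|^2\frac{H_3}{H_2}
 +|b'|^2\frac{H_2}{H_3}.
\end{equation}
The second fundamental form of $E'$ has squared norm
$|\partial_{\bar z}\xi|^2H_3/H_1$. Applying Lemma \ref{lem:sub} to $E$ and to
$E'$, and subtracting, we obtain
\begin{equation}\label{eq:m}
 -\lap\log H_1=m+\kappa,\qquad
 m:=t^2|\alpha|^2\frac{H_2}{H_1}+|\partial_{\bar z}\xi|^2\frac{H_3}{H_1}.
\end{equation}

Let $\nu$ be the positive measure
$\frac{\sqrt{-1}}{2\pi}\,m\,dz\wedge d\bar z$ on $X$. We have
$\frac{\sqrt{-1}}{2\pi}\int_X3\gamma=\deg E=-1$. Integrating (\ref{eq:m})
therefore gives
\begin{equation}\label{eq:mass}
 \nu(X)=1/3 .
\end{equation}

Fix a conformal metric on $X$, with distance $d$. Define $A=A(t)>0$ by
requiring $\log A$ to be the mean value of $\log H_1$.

\begin{lem}\label{lem:green}
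We have $H_1\gtrsim A$ on $X$, and $\int_XH_1^{3/2}\lesssim A^{3/2}$.
\end{lem}
\pf
This is the argument of Brezis and Merle \cite{BM}. By (\ref{eq:m}),
(\ref{eq:mass}) and Green's formula,
\[
 \log H_1(x)=\log A-2\int_X\log d(x,x')\,d\nu(x')+O(1),
\]
uniformly in $x$ and $t$. The first claim follows because $d$ is bounded.

Jensen's inequality for the probability measure $3\nu$ gives
\[
 H_1(x)^{3/2}\lesssim A^{3/2}\int_X\frac{3\,d\nu(x')}{d(x,x')} .
\]
Integrating in $x$, we obtain the second claim.
\qed

\subsection{Estimate around $p'$}

Put $r:=t^{-2/9}$, so that $t^2r^9=1$. We use the coordinate $z=w$ around $p$,
and $z=w-1$ around $p'$. In both cases, the eigenvalues of $tf$ are
$O(t|z|^{7/2})$, which is $O(r^{-1})$ on $\{|z|<2r\}$. Proposition
\ref{prop:main-est}, applied in the coordinate $z/r$, gives
\begin{equation}\label{eq:disc}
 t^2|f|^2_{h_t}\lesssim r^{-2}\qquad\text{on }\{|z|\leq r\},
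\end{equation}
around each of the two points.

\begin{lem}\label{lem:A}
We have $A^{3/2}\gtrsim t^3r^5$.
\end{lem}
\pf
We work on the disc $U:=\{|z|\leq r\}$ around $p'$, where $|b|\asymp1$ and
$|b'|\asymp|z|^7$. The last two terms of (\ref{eq:fnorm}), together with
(\ref{eq:disc}) and $H_3\asymp(H_1H_2)^{-1}$, give
\[
 H_2\gtrsim t\,r\,H_1^{-1/2},\qquad
 |z|^7H_2\lesssim(tr)^{-1}H_1^{-1/2}.
\]
We have $\partial_{\bar z}\alpha=b'\,\partial_{\bar z}\xi$. By the definition
of $m$, it follows that
\begin{align*}
 \frac{|\alpha|^2}{r^4}
 &\leq\frac{m\,H_1}{t^2r^4H_2}
 \lesssim\frac{m\,H_1^{3/2}}{t^3r^5},\\
 \frac{|\partial_{\bar z}\alpha|^2}{|z|^2}
 &\lesssim|z|^{12}\,m\,H_1^2H_2
 \lesssim\frac{r^5\,m\,H_1^{3/2}}{t\,r}
 =\frac{m\,H_1^{3/2}}{t^3r^5}.
\end{align*}

Since $b'(p')=0$, the value $\alpha(p')=a(p')$ is non-zero and independent of
$t$. Take a cut-off function $\chi$ supported in $U$, equal to $1$ on
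$\{|z|\leq r/2\}$, with $|d\chi|\lesssim r^{-1}$. The Cauchy--Pompeiu formula
for $\chi\alpha$ gives
\[
 1\lesssim|\alpha(p')|
 \lesssim\int_U\Bigl(\frac{|\partial_{\bar z}\alpha|}{|z|}
 +\frac{|\alpha|}{r^2}\Bigr)
 \lesssim(t^3r^5)^{-1/2}\int_Um^{1/2}H_1^{3/4}.
\]
By the Cauchy--Schwarz inequality, (\ref{eq:mass}) and Lemma \ref{lem:green},
the last integral is $\lesssim A^{3/4}$.
\qed

\subsection{Estimate around $p$}

Around $p$, we have $|b'|\asymp|z|$. The last term of (\ref{eq:fnorm}) and
(\ref{eq:disc}) give $t^2r^2H_1H_2^2\lesssim r^{-2}$ on the circle
$\{|z|=r\}$. By Lemma \ref{lem:green},
\[
 H_2\lesssim t^{-1}r^{-2}A^{-1/2}\qquad\text{on }\{|z|=r\}.
\]
Lemma \ref{lem:sub} for $W=L_2$, together with (\ref{eq:disc}), shows that
$\lap\log H_2\geq-Cr^{-2}$ on $\{|z|\leq r\}$, with $C$ independent of $t$. So
$\log H_2+C|z|^2/r^2$ is subharmonic on this disc. The bound for $H_2$
therefore also holds at the center $p$.

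At $p$, we have $b=b'=0$ and $\alpha=a$. Using (\ref{eq:fnorm}), Lemma
\ref{lem:green} and Lemma \ref{lem:A}, we obtain
\[
 e_t(p)\asymp t^2\,\frac{H_2(p)}{H_1(p)}
 \lesssim t\,r^{-2}A^{-3/2}
 \lesssim t^{-2}r^{-7}=t^{-4/9}.
\]
This proves Proposition \ref{prop:su}.
\qed

\begin{cor}\label{cor:su}
On some compact Riemann surface, there is a polystable $SU(2,1)$-Higgs bundle
for which $e_t$ is not pointwise non-decreasing in $|t|$.
\end{cor}
\pf
Let $\varphi:\widetilde X\to X$ be a connected unramified covering of degree
three. Since $\varphi^{\ast}\det E$ has degree $-3$, there is a hermitian line
bundle $M$ such that $M^3\simeq\varphi^{\ast}(\det E)^{-1}$ isometrically.
Then $(\varphi^{\ast}E\otimes M,\varphi^{\ast}\theta)$ is an $SU(2,1)$-Higgs
bundle. The metrics induced by the $h_t$ solve (\ref{eq:hitchin}) with
$\gamma=0$, and they are compatible with the $SU(2,1)$-structure. Their energy
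densities are the pull-backs of the $e_t$, so Proposition \ref{prop:su}
applies.
\qed

\section{Classification of the groups}

\begin{thm}\label{thm:class}
Let $G$ be a connected semisimple linear real Lie group. The energy density is
pointwise non-decreasing in $|t|$, for all polystable $G$-Higgs bundles on all
compact Riemann surfaces, if and only if every non-compact simple factor of
$\mathfrak g$ is isomorphic to some $\mathfrak{so}(m,1)$.
\end{thm}
\pf
Suppose that the non-compact simple factors are $\mathfrak{so}(m_j,1)$. The
adjoint action on each of them gives a homomorphism $G\to SO_0(m_j,1)$. From a
polystable $G$-Higgs bundle and its harmonic reductions, we obtain
$SO_0(m_j,1)$-Higgs bundles $V_j\oplus\OO$ with harmonic metrics. By
Subsection \ref{sub:G}, these satisfy the assumptions of Proposition
\ref{prop:hyp}, so their energy densities are non-decreasing in $|t|$. The
original energy density is a linear combination of them with positive constant
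coefficients.

Conversely, suppose that $\mathfrak g$ has a non-compact simple factor of
another type. If this factor has real rank at least two, it contains
$\mathfrak{sl}_3(\R)$ or $\mathfrak{sp}_4(\R)$ \cite[Section 1.6]{BHV}. If it
has real rank one, it is $\mathfrak{su}(m,1)$ or $\mathfrak{sp}(m,1)$ with
$m\geq2$, or $\mathfrak f_{4(-20)}$. Each of these contains
$\mathfrak{su}(2,1)$.

Let $G'$ be $SL_3(\R)$, $Sp_4(\R)$ or $SU(2,1)$, accordingly. The
complexification of $G'$ is simply connected, and $G$ is linear. Hence the
inclusion of Lie algebras integrates to a homomorphism $G'\to G$. After a
conjugation, we may assume that it respects the Cartan decompositions
\cite{Mos}. Since $G'$ is simple, extension of the structure group multiplies
energy densities by a positive constant. Proposition \ref{prop:ex} and
Corollary \ref{cor:su} provide a $G'$-Higgs bundle for which monotonicity
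fails. Its extension to $G$ is the required example.
\qed

\begin{thebibliography}{99}

\bibitem{BHV}
B. Bekka, P. de la Harpe and A. Valette,
{\em Kazhdan's property (T)},
Cambridge University Press, 2008.

\bibitem{BM}
H. Brezis and F. Merle,
{\em Uniform estimates and blow-up behavior for solutions of
$-\Delta u=V(x)e^u$ in two dimensions},
Comm. Partial Differential Equations {\bf 16} (1991), 1223--1253.

\bibitem{DL}
S. Dai and Q. Li,
{\em On cyclic Higgs bundles},
Math. Ann. {\bf 376} (2020), 1225--1260.

\bibitem{GGM}
O. Garc\'ia-Prada, P. B. Gothen and I. Mundet i Riera,
{\em The Hitchin--Kobayashi correspondence, Higgs pairs and surface group
representations}, arXiv:0909.4487.

\bibitem{H}
N. Hitchin,
{\em The self-duality equations on a Riemann surface},
Proc. London Math. Soc. {\bf 55} (1987), 59--126.

\bibitem{L1}
Q. Li,
{\em An introduction to Higgs bundles via harmonic maps},
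SIGMA {\bf 15} (2019), 035.

\bibitem{L2}
Q. Li,
{\em Harmonic maps for Hitchin representations},
Geom. Funct. Anal. {\bf 29} (2019), 539--560.

\bibitem{M1}
T. Mochizuki,
{\em Kobayashi--Hitchin correspondence for tame harmonic bundles and an
application}, Ast\'erisque {\bf 309} (2006).

\bibitem{M2}
T. Mochizuki,
{\em Asymptotic behaviour of tame harmonic bundles and an application to pure
twistor $D$-modules I, II},
Mem. Amer. Math. Soc. {\bf 185} (2007).

\bibitem{M3}
T. Mochizuki,
{\em Kobayashi--Hitchin correspondence for tame harmonic bundles II},
Geom. Topol. {\bf 13} (2009), 359--455.

\bibitem{M4}
T. Mochizuki,
{\em Asymptotic behaviour of certain families of harmonic bundles on Riemann
surfaces}, J. Topol. {\bf 9} (2016), 1021--1073.

\bibitem{Mos}
G. D. Mostow,
{\em Some new decomposition theorems for semi-simple groups},
Mem. Amer. Math. Soc. {\bf 14} (1955), 31--54.

\bibitem{ST}
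N. Sagman and O. To\v{s}i\'c,
{\em On Hitchin's equations for cyclic $G$-Higgs bundles},
arXiv preprint, 2024.

\bibitem{S1}
C. Simpson,
{\em Constructing variations of Hodge structure using Yang--Mills theory and
applications to uniformization},
J. Amer. Math. Soc. {\bf 1} (1988), 867--918.

\bibitem{S2}
C. Simpson,
{\em Harmonic bundles on noncompact curves},
J. Amer. Math. Soc. {\bf 3} (1990), 713--770.

\bibitem{S3}
C. Simpson,
{\em Higgs bundles and local systems},
Publ. Math. IH\'ES {\bf 75} (1992), 5--95.

\bibitem{S4}
C. Simpson,
{\em Moduli of representations of the fundamental group of a smooth projective
variety II}, Publ. Math. IH\'ES {\bf 80} (1994), 5--79.

\bibitem{W}
H. F. Weinberger,
{\em Invariant sets for weakly coupled parabolic and elliptic systems},
Rend. Mat. {\bf 8} (1975), 295--310.

\end{thebibliography}

\end{document}
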